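# A short proof of the Duda–Zajíček theorem on $C^2$ parametrizations of curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duda and Zajíček characterized the curves in a Banach space with a smooth norm that admit a $C^2$ parametrization. We give a short, self-contained proof of their theorem, including all seven of its equivalent conditions. Each condition is shown to be equivalent to $\int\rho^{-1/2}\,ds<\infty$, where $\rho$ is the largest $1$-Lipschitz minorant of the radius of curvature. The parametrization is obtained from a single integral formula.

## 1. The theorem

When can a curve $f:[0,1]\to X$ be made $C^2$ by an increasing homeomorphic change of parameter? For $X=\mathbb R$ this was answered by Laczkovich and Preiss [6] and by Lebedev [7], who also treated $C^n$. The vector-valued case, including $X=\mathbb R^2$, was settled by Duda and Zajíček [5, Theorem 4.5]. Theirs is the only proof I know of. All references to [5] are to its arXiv version.

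### Definitions

Let $X$ be a real Banach space, and let $f:[0,1]\to X$ be continuous, nonconstant and of bounded variation. Write $V(f,I)$ for the variation of $f$ on $I$, $\lambda$ for Lebesgue measure, and $\mathcal H^1$ for one-dimensional Hausdorff measure. Put $v(x)=V(f,[0,x])$ and $\ell=v(1)$. Then $v$ is continuous and $f=F\circ v$, where $F:[0,\ell]\to X$ is parametrized by arc length. In particular, $F$ is $1$-Lipschitz.

The following notions are those of [5]. Let $G$ be the open set of points $x\in(0,1)$ near which $f$ has a $C^2$ arc-length parametrization. This means that $v$ is strictly increasing near $x$ and $F$ is $C^2$ near $v(x)$. Put $D=[0,1]\setminus G$.

A *cell* is a nondegenerate compact interval $I$ with $\operatorname{int}I\subset G$. For a cell $I$, set
$$S_I=\sup\{\|F''(s)\|:\ s\in v(\operatorname{int}I)\}.$$
Call $I$ *$\delta$-admissible* if $I\not\subset G$ or $S_IV(f,I)\ge\delta$. Let $W^\delta(f,G)$ be the supremum of $\sum\sqrt{V(f,I)}$ over finite non-overlapping families of $\delta$-admissible cells.

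A *partition* of $G$ is obtained as follows. For each component $(a,b)$ of $G$, choose a strictly increasing sequence $(x_k)$, indexed by an interval of $\mathbb Z$, with infimum $a$ and supremum $b$. Then take all the cells $[x_k,x_{k+1}]$. This is a *$(\delta,K)$-partition* if each of its cells $I$ is $\delta$-admissible and satisfies $S_I<\infty$ and $S_IV(f,I)\le K$.

We need one further object. Put $U=v(G)$ and $Z=[0,\ell]\setminus U$. On $U$ let $\kappa=\|F''\|$. Define the radius of curvature by $R=1/\kappa\in(0,\infty]$ on $U$ and $R=0$ on $Z$, and set
$$\rho(s)=\inf_{y\in[0,\ell]}\big(|s-y|+R(y)\big).$$

### Statement

**Theorem 1.** *Consider the following conditions.*

- **(i)** *$f\circ h$ is $C^2$ for some increasing homeomorphism $h$ of $[0,1]$.*
- **(ii)** *For some increasing homeomorphism $\varphi$ of $[0,1]$, the curve $f\circ\varphi$ is $C^2$ and its derivative is nonzero at every point of $\varphi^{-1}(G)$.*
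- **(iii)** *$\mathcal H^1(f(D))=0$, and $W^\delta(f,G)<\infty$ for every $\delta>0$.*
- **(iv)** *$\mathcal H^1(f(D))=0$, and $W^\delta(f,G)<\infty$ for some $\delta>0$.*
- **(v)** *$\mathcal H^1(f(D))=0$, and $\sum_{I\in\mathcal P}\sqrt{V(f,I)}<\infty$ for every $(\delta,\infty)$-partition $\mathcal P$ with $\delta>0$.*
- **(vi)** *$\mathcal H^1(f(D))=0$, and $\sum_{I\in\mathcal P}\sqrt{V(f,I)}<\infty$ for some $(0,K)$-partition $\mathcal P$ with $0<K<\infty$.*
- **(vii)** *There is a non-overlapping family $\mathcal S$ of cells such that*
$$\sum_{I\in\mathcal S}V(f,I)=\ell,\qquad \sum_{I\in\mathcal S}\sqrt{V(f,I)}<\infty,\qquad \sum_{I\in\mathcal S}V(f,I)\sqrt{S_I}<\infty.$$
- **(∗)** *$\displaystyle\int_0^\ell\rho(s)^{-1/2}\,ds<\infty$, where $0^{-1/2}=\infty$.*

*For every norm, conditions* (iii)–(vii) *and* (∗) *are equivalent and imply* (i) *and* (ii). *If they hold and $f$ is constant on no interval, then $\varphi$ in* (ii) *can be chosen with $\lambda(\varphi^{-1}(G))=1$.*

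*If the norm is Gâteaux differentiable away from $0$, in particular if it is Fréchet smooth, then all eight conditions are equivalent.*

The theorem of [5] is the equivalence of (i)–(vii) for a Fréchet smooth norm, together with the assertion about $\lambda(\varphi^{-1}(G))$. It is worded there for spaces that *admit* such a norm, and its proof passes to that norm [5, Lemma 3.2]. The conditions must indeed be computed in the smooth norm, as an example in Section 6 shows.

### What is new

The new ingredients are the criterion (∗) and the construction in Section 4. They simplify each part of the proof.

- **Sufficiency.** In [5, Lemmas 3.14–3.17] a travel time is assigned to each cell of a partition. A $C^2$ time change is built on each cell, corrected to have prescribed endpoint derivatives, and glued to its neighbours. Here the single formula (4) replaces this construction. It uses no partition, and there are no endpoint data to match.
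- **Necessity.** This follows from the pointwise inequality (3). We need neither Sard's theorem nor the Banach indicatrix theorem, both of which are used in [5].
- **The interval conditions.** These are tied to (∗) by one upper bound and one lower bound for $\rho$ on a cell.

Several ideas are borrowed. Treating squared speed as a function of arc length is standard in minimum-time motion planning. There, for regular $C^2$ plane paths, an envelope like $\rho$ gives the optimal Lipschitz profile of the squared speed [1]. Lemma 3 is in the spirit of the regularized distance [8, Chapter VI]. From [5] we keep the bound on curvature in terms of speed and acceleration, the use of a slowly diverging factor, the treatment of intervals of constancy, and the greedy partition in Section 5. Everything we use from these sources is proved below.

## 2. Preliminaries

The function $v$ is nondecreasing, and it is strictly increasing near each point of $G$. Hence $U$ is open in $(0,\ell)$, $v^{-1}(U)=G$, and $f(D)=F(Z)$. Moreover, $v$ maps the closure of each component of $G$ homeomorphically onto the closure of a component of $U$. On $U$, the map $F$ is $C^2$ and $\|F'\|=1$.

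By its definition, $\rho$ is $1$-Lipschitz and
$$\rho\le\operatorname{dist}(\cdot,Z)\le\ell,\qquad \kappa\le1/\rho\ \text{ on }U. \tag{1}$$
Also $\rho>0$ on $U$, because $\kappa$ is locally bounded there.

We use one standard form of the mean value inequality.

**Lemma 2.** *Let $u:[0,L]\to X$ be continuous, and differentiable on an open set $\Omega\subset(0,L)$. Suppose that $\mathcal H^1(u([0,L]\setminus\Omega))=0$.*

(a) *If $0\le a<b\le L$ and $\|u'\|\le c$ on $\Omega\cap(a,b)$, then $\|u(b)-u(a)\|\le c\,\lambda(\Omega\cap(a,b))$.*

(b) *Suppose that $u'(t)\to0$ whenever $t\in\Omega$ tends to a point outside $\Omega$. Then at every point of $[0,L]\setminus\Omega$ the derivative $u'$ exists, equals $0$, and is continuous.*

*Proof.* The $1$-Lipschitz function $x\mapsto\|x-u(a)\|$ maps $u([a,b])$ onto an interval containing $0$ and $\|u(b)-u(a)\|$. Also, $u$ is $c$-Lipschitz on each component of $\Omega\cap(a,b)$. Therefore
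$$\|u(b)-u(a)\|\le\mathcal H^1\big(u([a,b])\big)=\mathcal H^1\big(u(\Omega\cap(a,b))\big)\le c\,\lambda(\Omega\cap(a,b)).$$
This is (a). In (b), part (a) gives $\|u(t)-u(t_0)\|=o(|t-t_0|)$ for each $t_0\notin\Omega$. So $u'=0$ off $\Omega$, and continuity at these points follows from the hypothesis. ∎

As a first consequence,
$$\mathcal H^1(f(D))=0\iff\lambda(Z)=0. \tag{2}$$
The implication "$\Leftarrow$" holds because $F$ is Lipschitz. Conversely, if $\mathcal H^1(F(Z))=0$, then (a) gives $\|F(b)-F(a)\|\le\lambda(U\cap(a,b))$ for all $a<b$. Summing over subdivisions of $[0,\ell]$ yields $\ell\le\lambda(U)$.

## 3. Necessity: (i) ⇒ (∗)

This is the only step that uses smoothness of the norm. Let $\Delta(x,y)$ be the derivative of the norm at $x\ne0$ in the direction $y$. By convexity, it is both the infimum over $r>0$ and the supremum over $r<0$ of the continuous functions $(\|x+ry\|-\|x\|)/r$. Hence $\Delta$ is jointly continuous.

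Let $g=f\circ h$ be $C^2$. Replacing $h(t)$ by $h(3t^2-2t^3)$, we may assume that $g'(0)=g'(1)=0$. Put
$$M=\sup\|g''\|>0,\qquad p=\|g'\|,\qquad \sigma(t)=v(h(t))=\int_0^tp.$$
Then $g=F\circ\sigma$, and $p$ is $M$-Lipschitz. We claim that
$$p(t)^2\le2M\rho(\sigma(t))\qquad(0\le t\le1). \tag{3}$$

Suppose that $p(t_0)>0$, so that $0<t_0<1$. Since the norm is Lipschitz, the chain rule gives $p'=\Delta(g',g'')$ near $t_0$. Thus $\sigma$ is a $C^2$ diffeomorphism near $t_0$, and $F=g\circ\sigma^{-1}$ is $C^2$ near $\sigma(t_0)$. So $h(t_0)\in G$ and $\sigma(t_0)\in U$. The identity
$$g''=p^2F''(\sigma)+p'F'(\sigma)$$
now gives $p(t_0)^2\le2MR(\sigma(t_0))$. This inequality is trivial when $p(t_0)=0$, so it holds for every $t_0\in[0,1]$.

Next, $|(p^2)'|\le2Mp=2M\sigma'$ almost everywhere. Hence, for all $t$ and $t_0$,
$$p(t)^2\le2M|\sigma(t)-\sigma(t_0)|+p(t_0)^2\le2M\big(|\sigma(t)-\sigma(t_0)|+R(\sigma(t_0))\big).$$
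Since $\sigma$ maps onto $[0,\ell]$, taking the infimum over $t_0$ proves (3).

For $\varepsilon>0$ it follows that
$$\int_0^\ell\frac{ds}{\sqrt{\rho(s)+\varepsilon}}=\int_0^1\frac{p(t)\,dt}{\sqrt{\rho(\sigma(t))+\varepsilon}}\le\sqrt{2M}.$$
Letting $\varepsilon\downarrow0$ gives (∗). ∎

## 4. Sufficiency: (∗) ⇒ (ii)

Assume (∗). Since $\rho=0$ on $Z$, we have $\lambda(Z)=0$. We shall traverse the curve with speed $1/\tau$, where $\tau$ is a smoothed and slightly enlarged version of $\rho^{-1/2}$.

**Lemma 3.** *There is a positive integrable $C^1$ function $\tau$ on $U$ such that $|\tau'|\le3\tau/\rho$, and $\rho(s)\tau(s)^2\to\infty$ as $\rho(s)\to0$.*

*Proof.* Choose $\varepsilon_n\downarrow0$ with $\int_{\{\rho<\varepsilon_n\}}\rho^{-1/2}\le2^{-n}$. For $r>0$ put $N(r)=1+\#\{n:\varepsilon_n>r\}$. Then $N$ is nonincreasing, $N(r)\to\infty$ as $r\downarrow0$, and $m=N(\rho)\rho^{-1/2}$ is integrable on $U$. For $s\in U$ define
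$$\tau(s)=\int_UP(s,y)\,m(y)\,dy,\qquad P(s,y)=\frac{\rho(y)}{(s-y)^2+\rho(y)^2}. \tag{4}$$

*Integrability.* Since $\int_{\mathbb R}P(s,y)\,ds=\pi$, we have $\int_U\tau\le\pi\int_Um<\infty$.

*Smoothness.* Write $d=\sqrt{(s-y)^2+\rho(y)^2}$. Then $\rho(s)\le|s-y|+\rho(y)\le\sqrt2\,d$, so
$$P\le\frac1d\le\frac{\sqrt2}{\rho(s)},\qquad |\partial_sP|\le\frac{2P}{d}\le\frac{3P}{\rho(s)}.$$
Thus $P$ and $\partial_sP$ are bounded, uniformly in $y$, for $s$ in a compact subset of $U$. Differentiating under the integral sign shows that $\tau\in C^1(U)$ and $|\tau'|\le3\tau/\rho$.

*Lower bound.* By (1), the interval of length $\rho(s)$ centred at $s$ lies in $U$. For $y$ in this interval we have $|s-y|\le\rho(s)/2\le\rho(y)\le2\rho(s)$. Hence
$$P(s,y)\ge\frac1{2\rho(y)}\ge\frac1{4\rho(s)},\qquad m(y)\ge\frac{N(2\rho(s))}{\sqrt{2\rho(s)}}.$$
Integrating over this interval gives
$$\rho\tau^2\ge N(2\rho)^2/32, \tag{5}$$
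which completes the proof. ∎

Let $E$ be the union of the open intervals on which $f$ is constant. It is disjoint from $G$. Extend $\tau$ by $0$ on $Z$, and define
$$T(x)=\int_0^{v(x)}\tau(s)\,ds+\lambda(E\cap[0,x]),\qquad L=T(1).$$
The function $T$ is continuous and strictly increasing. Indeed, both terms are nondecreasing. If $x<x'$ and $v(x)<v(x')$, the first term increases, because $\tau>0$ almost everywhere. If $v(x)=v(x')$, then $(x,x')\subset E$ and the second term increases.

On $[0,L]$ put
$$\sigma=v\circ T^{-1},\qquad g=f\circ T^{-1}=F\circ\sigma,\qquad \Omega=T(G)=\sigma^{-1}(U).$$
On each component of $\Omega$ we have $t=\text{const}+\int_0^{\sigma(t)}\tau$. By the inverse function theorem, $\sigma$ is $C^2$ there and $\sigma'=1/\tau(\sigma)$. Hence $g$ is $C^2$ on $\Omega$, with
$$g'=\frac{F'}{\tau}\circ\sigma\ne0,\qquad g''=\Big(\frac{F''}{\tau^2}-\frac{\tau'F'}{\tau^3}\Big)\circ\sigma.$$
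By (1) and Lemma 3,
$$\|g'\|^2\le\frac{\ell}{\rho\tau^2}\circ\sigma,\qquad \|g''\|\le\frac{4}{\rho\tau^2}\circ\sigma\qquad\text{on }\Omega. \tag{6}$$
If $t\in\Omega$ tends to a point outside $\Omega$, then $\rho(\sigma(t))\to0$. So $g'(t)\to0$ and $g''(t)\to0$.

Now apply Lemma 2(b) twice. It applies to $g$, because $g([0,L]\setminus\Omega)=f(D)$ is $\mathcal H^1$-null by (2). Thus $g$ is $C^1$ on $[0,L]$ and $g'=0$ off $\Omega$. It then applies to $g'$, which maps $[0,L]\setminus\Omega$ to $\{0\}$. Thus $g$ is $C^2$ on $[0,L]$.

Therefore $\varphi(t)=T^{-1}(Lt)$ satisfies (ii). If $f$ is constant on no interval, then $E=\emptyset$ and $\lambda(\Omega)=\int_U\tau=L$. Hence $\lambda(\varphi^{-1}(G))=1$. ∎

The implication (ii) ⇒ (i) is trivial.

## 5. The interval conditions

By Section 2, the map $I\mapsto v(I)$ is a bijection from the cells onto the nondegenerate compact intervals with interior in $U$. It preserves non-overlapping families and partitions, and $I\subset G$ exactly when $v(I)\subset U$. We identify $I$ with $v(I)$. Then $V(f,I)$ is the length $|I|$, and $S_I=\sup_{\operatorname{int}I}\kappa$. By (2), the first clause of (iii)–(vi) says that $\lambda(Z)=0$.

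**(∗) ⇒ (iii).** We have seen that (∗) gives $\lambda(Z)=0$. A $\delta$-admissible cell $I$ either meets $Z$ or satisfies $S_I|I|\ge\delta$. In both cases $\inf_IR\le|I|/\delta$, so $\rho\le(1+1/\delta)|I|$ on $I$. Therefore
$$\sqrt{|I|}\le\sqrt{1+1/\delta}\int_I\rho^{-1/2}.$$
Summing gives $W^\delta(f,G)\le\sqrt{1+1/\delta}\int_0^\ell\rho^{-1/2}<\infty$.

**(iii) ⇒ (iv) and (iii) ⇒ (v).** The first implication is trivial. The second holds because the cells of a $(\delta,\infty)$-partition are $\delta$-admissible.

**(iv) ⇒ (vi) and (v) ⇒ (vi).** It suffices to construct a $(\delta,\delta)$-partition for each $\delta>0$. Such a partition is a $(0,\delta)$-partition. Its sum $\sum\sqrt{|I|}$ is finite under (v), and also under (iv) if $\delta$ is chosen as there.

Let $s_0$ be the midpoint of a component $(a,b)$ of $U$. Given $s_k<b$, the function $t\mapsto(t-s_k)\max_{[s_k,t]}\kappa$ is continuous on $[s_k,b)$ and vanishes at $s_k$. Let $s_{k+1}$ be the first point where it equals $\delta$. If there is no such point, put $s_{k+1}=b$ and stop; this last cell $I$ meets $Z$ and has $S_I|I|\le\delta$. If the process never stops, then $s_k\to b$, because $\kappa$ is bounded on compact subsets of $(a,b)$. Proceed symmetrically to the left of $s_0$, and do this in every component.

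**(vi) ⇒ (vii).** Take $\mathcal S=\mathcal P$. Then $\sum|I|=\lambda(U)=\ell$ and $|I|\sqrt{S_I}\le\sqrt K\sqrt{|I|}$.

**(vii) ⇒ (∗).** Let $I=[a,b]\in\mathcal S$ and $a<s<b$. Considering separately $y\le a$, $y\ge b$ and $a<y<b$ in the definition of $\rho$, we get
$$\rho(s)\ge\min\{s-a,\ b-s,\ 1/S_I\}.$$
Hence
$$\int_I\rho^{-1/2}\le\int_a^b\Big(\frac1{\sqrt{s-a}}+\frac1{\sqrt{b-s}}+\sqrt{S_I}\Big)ds=4\sqrt{|I|}+|I|\sqrt{S_I}.$$
The cells of $\mathcal S$ do not overlap and have total length $\ell$, so they cover almost all of $[0,\ell]$. Summing gives (∗).

This completes the proof of Theorem 1. ∎

## 6. Complements

### Arbitrary Banach spaces

The closed linear span of $f([0,1])$ is separable. By Day's theorem, every separable Banach space has an equivalent Gâteaux smooth norm [2; 3, Chapter II]. Condition (i) is unaffected by renorming. So Theorem 1, applied in such a norm on the span, characterizes the $C^2$-parametrizable curves in *every* Banach space. Duda [4] used the same reduction for twice differentiable parametrizations.

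### The conditions must be computed in the smooth norm

Give $\mathbb R^2$ the norm $|x_1|+|x_2|$. Let $w(t)=t^3\sin(\pi/t)$, with $w(0)=0$, and put
$$f(t)=\Big(t,\int_0^tw\Big).$$
Then $f$ is $C^2$, so (i) holds.

Here $v'=1+|w|$, so $v$ is a $C^1$ diffeomorphism. The first coordinate of $F'(v(t))$ is $1/(1+|w(t)|)$, which is not differentiable at the simple zeros $t=1/n$, $n\ge2$, of $w$. Between these zeros, $v$ and $f$ are smooth. Thus the components of $G$ are the intervals $(\frac1{n+1},\frac1n)$, $n\ge1$. Their closures are $\delta$-admissible, so for every $\delta>0$,
$$W^\delta(f,G)\ge\sum_{n\ge1}\frac1{\sqrt{n(n+1)}}=\infty.$$
Hence (i) ⇒ (iv) can fail in a norm that is merely equivalent to a smooth one.

### Bounded second derivatives

The same argument proves the companion result [5, Theorem 5.5]. Its statement is obtained from Theorem 1 by two changes.

1. In (i), (ii) and the definition of $G$, replace "$C^2$" by "twice differentiable with bounded second derivative".
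2. In a $(\delta,K)$-partition, weaken the admissibility requirement: each member $I\subset G$ need only meet a member $J$ such that $S_{I\cup J}V(f,I\cup J)\ge\delta$.

Now $\kappa$ is locally bounded on $U$, so Section 2 and Lemma 3 are unchanged. In Section 3, $\sigma$ is twice differentiable where $p>0$, and so $F$ is twice differentiable at the corresponding points. The inequality $p^2\|F''(\sigma)\|\le2M$ supplies the local bound needed to conclude that $\sigma(t_0)\in U$. In Section 4, Lemma 2(b) shows that $g$ is twice differentiable everywhere, and (5) and (6) give $\|g''\|\le128$.

In Section 5 only two points change.

First, we need $\sum_{I\in\mathcal P}\sqrt{|I|}<\infty$ whenever $\mathcal P$ is a $(\delta,\infty)$-partition in the new sense and $W^\delta(f,G)<\infty$. Enlarge each member $I\subset U$ to the admissible cell $I\cup J$, and leave the other members as they are. Sorting by the index of $I$ modulo $3$ gives three non-overlapping admissible families. So the sum is at most $3W^\delta(f,G)$.

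Second, in the greedy construction let $s_{k+1}$ be the largest $t\in(s_k,b]$ with $(t-s_k)\sup_{(s_k,t)}\kappa\le\delta$. It exists because this inequality holds for $t$ near $s_k$ and is preserved under increasing limits. If $s_{k+1}<b$, maximality gives $(s_{k+2}-s_k)\sup_{(s_k,s_{k+2})}\kappa>\delta$. This is the weakened admissibility requirement. It also forces $s_k\to b$ if the process never stops.
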